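\documentclass[leqno]{article}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[Thm]{Remark}

\begin{document}
\title{A short proof that central $L$-values of sextic twists over $\QQ[\sqrt{-3}]$ give squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosu showed that for the elliptic curves $y^2=x^3+16D^2\alpha^3$ over $K=\QQ[\sqrt{-3}]$, with $\alpha$ prime, the normalized central $L$-value is the square of an integer up to even powers of $2$ and $3$. We give a short proof, which applies to all square-free $\alpha$. A classical sum of division values of $\wp$ places the algebraic part of the Hecke $L$-value in $\OO_K$, and the functional equation determines its argument. Rosu's formula in terms of theta functions follows from the same sum. One $2$-adic bound in the original statement fails when $\alpha\equiv-1\ (4)$. We give a counterexample and prove the sharp bound.
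\end{abstract}

\section{Introduction}

Let $K=\QQ[\sqrt{-3}]$, $\theta=\sqrt{-3}=i\sqrt3$, $\omega=\frac{-1+\theta}{2}$ and $\OO_K=\ZZ[\omega]$. This paper concerns the elliptic curves
\begin{equation}\label{main}
E=E_{D,\alpha}:\ y^2=x^3+16D^2\alpha^3,\qquad D\in\ZZ,\ \alpha\in\OO_K,
\end{equation}
obtained from $x^3+y^3=D$ by a quadratic twist over $K$. We keep the normalizations of Rosu \cite{R2}. Throughout, $D>0$ is cube-free, $\alpha$ is square-free of norm $m>1$, and
\[
(D,6\alpha)=(\alpha,6)=1,\qquad \alpha\equiv\pm1,\pm\theta\ (4).
\]
The congruence is achieved by multiplying $\alpha$ by a power of $\omega$, which does not change $E$.

Write $c_E$ for the product of the Tamagawa numbers of $E/K$, and put
\begin{equation}\label{defS}
S_{D\alpha}=\frac{L(E/K,1)}{c_E\,|\Omega|^2},\qquad
\Omega=\frac{\varpi}{2r},\qquad \varpi=\frac{i\,\Gamma(1/3)^3}{2\pi},\qquad r=D^{1/3}\alpha^{1/2}.
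\end{equation}
If $S_{D\alpha}\ne0$, it is the order of the Tate--Shafarevich group predicted by Birch and Swinnerton-Dyer, apart from an extra factor $4$ when $\alpha\equiv1\ (4)$, the case in which \eqref{main} is not minimal at $2$. By Cassels \cite{C}, it should therefore be a square.

Rosu \cite{R2} proved squareness for prime $\alpha$, building on work over $\QQ$ in \cite{RVZ} and \cite{R1}. That proof writes the $L$-value as a trace of a quotient of theta functions, and then compares the trace with its complex conjugate through a chain of auxiliary traces and Shimura reciprocity computations. Later Burungale and Flach \cite{BF}, extending Rubin \cite{Ru}, proved the whole Birch--Swinnerton-Dyer formula for CM curves over $K$ with $L(E/K,1)\neq0$. Together with Cassels' theorem this gives squareness and much more, but it rests on the two-variable main conjecture of Iwasawa theory.

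We use none of these results. Our tools are basic complex multiplication, Hecke's functional equation and Tate's algorithm. The last of these gives
\[
c_E=4^a3^b,\qquad\text{with } 0\le a\le2\text{ if }\alpha\text{ is prime}
\]
(Lemma \ref{tam}). The main theorem is the following.

\begin{Thm}\label{thmA}
$S_{D\alpha}$ is the square of an integer divided by $2^{2a}3^{2\lceil b/2\rceil}$. If it is nonzero, then:
\begin{itemize}
\item $v_p(S_{D\alpha})$ is even for every prime $p$, and is nonnegative for $p\neq2,3$;
\item $v_3(c_ES_{D\alpha})\ge-1$;
\item $v_2(c_ES_{D\alpha})\ge2$ if $\alpha\equiv1\ (4)$, and $v_2(c_ES_{D\alpha})\ge0$ otherwise.
\end{itemize}
\end{Thm}

For prime $\alpha$ this is \cite[Theorem 1.1]{R2}, with one correction. The bound $v_2(c_ES_{D\alpha})\ge2$ is asserted there for all $m\equiv1\ (4)$, hence also for $\alpha\equiv-1\ (4)$. In that case it is false, and the bound above is the best possible:

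\begin{Prop}\label{counter}
For $D=1$ and the prime $\alpha=3+4\omega$, of norm $13$, we have $v_2(c_ES_{D\alpha})=0$.
\end{Prop}

We deduce Theorem \ref{thmA} from an explicit square root. Let $D_0$ be the product of the primes dividing $D$. Put $D^*=D_0$ if $\alpha\equiv1\ (4)$ and $D^*=4D_0$ otherwise, and let $N\equiv1\ (3)$ generate the ideal $(D^*\alpha)$. Let $K(3N)$ be the ray class field modulo $3N$, and $\wp$ the Weierstrass function of the lattice $\varpi\OO_K$.

\begin{Thm}\label{thmB}
We have
\[
S_{D\alpha}=\frac{Z^2}{4^a(-3)^{b+1}},\qquad\text{where}\quad Z=\frac uN\Tr_{K(3N)/K}\frac{D^{1/3}\alpha^{1/2}}{1+\wp(\varpi/N)}
\]
for a suitable sixth root of unity $u$. Here $Z\in\ZZ$ for odd $b$, and $Z\in\theta\ZZ$ for even $b$. If $\alpha\equiv1\ (4)$, then $Z$ is divisible by $2$.
\end{Thm}

Theta functions play no part in the proofs of these results. With little extra work we also recover the form of $Z$ given in \cite[Theorem 1.4]{R2}. Suppose that $m$ is square-free, as it is for a split prime $\alpha$. Let $M=\QQ[\sqrt{-3m}]$ have discriminant $-3m^*$, quadratic character $\kappa$ and class number $h_M$, and set
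\[
\Theta_M(z)=h_M+2\sum_{n\ge1}\sum_{d|n}\kappa(d)e^{2\pi inz},\qquad
\Theta_K(z)=\sum_{\beta\in\OO_K}e^{2\pi i\Nm(\beta)z}.
\]
Let $\tau_0=\frac{b_0+\theta}{2}$ with $b_0$ odd and $b_0\equiv\theta\ (\alpha)$, and let $H_n$ be the ring class field of $K$ of conductor $n$.

\begin{Thm}\label{thmC}
Let $e=1$ if $m\equiv1\ (4)$ and $e=0$ otherwise. Up to a sixth root of unity,
\[
Z=2^e\Tr_{H_{3D^*}/K}\left(\frac{\Theta_M(D^*\tau_0/m^*)}{\Theta_K(\tau_0/m)}D^{1/3}\alpha^{1/2}\right).
\]
\end{Thm}

In \cite{R2}, $D^*$ is formed from $D$ instead of $D_0$. When $D$ has a square factor the change is necessary (Remark \ref{radical}).

\bigskip

The idea of the proof is as follows. If $\chi$ is the Hecke character of $E$, then $3c_ES_{D\alpha}=|X|^2$ for $X=\theta L(1,\ov\chi)/\Omega$. We show that $X\in\OO_K$. By the functional equation, $\ov X$ is $X$ times a sixth root of unity, so $|X|^2$ is a square or three times a square. The root number decides which, and it matches the parity of $b$ one prime at a time.

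Both steps have precedents. The finite formula for the $L$-value and its use for integrality go back to Birch and Swinnerton-Dyer \cite{BSD} and, for cubic twists, to Stephens \cite{St}; see also \cite{QZ}. We follow the form used by Kezuka \cite[\S2]{K}, where one also finds the $3$-adic estimate of Lemma \ref{val} and the device of rounding up a fractional valuation. Reading the argument of an algebraic $L$-value from its root number is familiar for Dirichlet twists of curves over $\QQ$ \cite{DFK,DEW}. The resulting shape of $X$ is the one predicted by Gross \cite{G}. Our contribution is to combine these steps for the curves \eqref{main}.

Section \ref{background} recalls the classical facts we use. Section \ref{L} expresses $X$ as a finite sum, Section \ref{Galois} shows that $X\in\OO_K$, and Section \ref{square} finds its argument and proves Theorems \ref{thmA} and \ref{thmB}. Section \ref{theta} serves only for Theorem \ref{thmC}. The Appendix contains the Tamagawa numbers and the proof of Proposition \ref{counter}.

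\section{Background}\label{background}

The unit group $\mu_6$ of $\OO_K$ maps isomorphically onto $(\OO_K/3)^\times$, so each ideal prime to $3$ has a unique generator $\beta\equiv1\ (3)$. Dirichlet characters of $\OO_K$ are extended by zero.

\subsection{Hecke characters}\label{hecke}

{\it The cubic character.} Since $D$ is cube-free, the cubic residue symbol $\lambda=\left(\frac{\cdot}{D}\right)_3$ is a primitive character modulo $D_0$. It is trivial on rational integers prime to $D$, and $\lambda(\omega)=\omega^{(D^2-1)/3}$. Cubic reciprocity gives $\lambda(\beta)=\big(\frac D\beta\big)_3$ for $\beta\equiv1\ (3)$. See \cite[Ch.~9]{IR}.

\medskip
{\it The quadratic character.} Let $\eps$ be the character of $K(\sqrt\alpha)/K$, and write $\eps(\beta)=\eps((\beta))$. Its conductor is the relative discriminant, namely $n_\eps=\alpha$ if $\alpha\equiv1\ (4)$ and $n_\eps=4\alpha$ otherwise. Indeed, in the first case $(1+\sqrt\alpha)/2$ is integral, and in the second $\sqrt\alpha-1$ satisfies an Eisenstein polynomial at $2$. We put $\eta=\eps(\theta)$. This is the sign for which $\alpha\equiv\eta\ (\theta)$.

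\medskip
{\it The character of $E$.} The product $\xi=\lambda\eps$ is a nontrivial, even, primitive character modulo $N$. For $\beta\equiv1\ (3)$ prime to $N$, the Artin symbol of $(\beta)$ multiplies $r$ by $\xi(\beta)$. By Deuring's theorem \cite[II.10.5 and II.10.6]{S2},
\begin{equation}\label{deuring}
L(E/K,s)=L(s,\chi)L(s,\ov\chi),\qquad\text{where }\chi((\beta))=\ov\xi(\beta)\beta\ \text{ for }\beta\equiv1\ (3).
\end{equation}
For an arbitrary generator this reads $\chi((\beta))=\nu(\beta)\ov\xi(\beta)\beta$, where $\nu$ is the character modulo $3$ with $\nu(u)=\lambda(u)/u$ for $u\in\mu_6$. Explicitly, $\nu$ and its conductor $n_\nu$ are
\begin{equation}\label{nu}
\nu(u)=\ov u,\ u^3,\ u\quad\text{and}\quad n_\nu=3,\ \theta,\ 3\qquad\text{for }D\equiv\pm1,\ \pm2,\ \pm4\ (9)\text{ respectively.}
\end{equation}
In particular $\chi$ ramifies exactly at the primes dividing $3N$.

\subsection{The functional equation}

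For a primitive character $\rho$ modulo $n\in\OO_K$, define the Gauss sum
\[
g(\rho,n)=\sum_{x\bmod n}\rho(x)\,e^{2\pi i\Tr(x/(\theta n))}.
\]
For coprime moduli, the Chinese remainder theorem gives
\begin{equation}\label{crt}
g(\rho_1\rho_2,n_1n_2)=\rho_1(n_2)\rho_2(n_1)\,g(\rho_1,n_1)\,g(\rho_2,n_2).
\end{equation}
We use two cases of Hecke's functional equation \cite[\S3.3]{M}. A Hecke character $(\beta)\mapsto\rho(\beta)$ has root number $g(\rho,n)/|n|$, and a Hecke character $(\beta)\mapsto\rho(\beta)\beta$ has root number $g(\rho,n)/\ov n$. (The second is Poisson summation for $xe^{-2\pi|x|^2/\sqrt3}$, whose Fourier transform for the kernel $e^{2\pi i\Tr(xy/\theta)}$ is $-\ov ye^{-2\pi|y|^2/\sqrt3}$.) Thus
\begin{equation}\label{FE}
L(1,\chi)=W\,L(1,\ov\chi),\qquad W=g(\nu\ov\lambda\eps,n)/\ov n,\qquad n=n_\nu D_0n_\eps.
\end{equation}

\subsection{Division values and Eisenstein series}

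The pair $(\wp,\wp')$ parametrizes the curve $A:y^2=4x^3+1$, which is isomorphic to $E_{1,1}$. Its model $Y^2+Y=x^3$ has good reduction away from $3$. Multiplication by $\theta$ on $A$ satisfies
\begin{equation}\label{isog}
x(P)^3+1=-3\,x(P)^2\,x(\theta P).
\end{equation}
The argument $q=\varpi/3$ gives the point $Q=(-1,-\theta)$ of order $3$. Indeed, $x(\theta Q)=0$, so $x(Q)$ is the real root of $x^3+1$, and the sign of $y(Q)$ holds because $\wp(is)$ increases for $0<s<|\varpi|/2$.

For $\gamma\in\OO_K/N$ we set
\[
t(\gamma)=\frac1{1+\wp(\gamma\varpi/N)},\qquad t(0)=0.
\]
The Artin map identifies $G=(\OO_K/N)^\times$ with $\Gal(K(3N)/K)$: to $h\in G$ corresponds the symbol $\sigma_h$ of $(\beta)$, where $\beta\equiv h\ (N)$ and $\beta\equiv1\ (3)$. The Hecke character of $A$ takes the value $\beta$ on this ideal. So by the main theorem of complex multiplication \cite[II.9]{S2}, the symbol acts on $A[N]$ as multiplication by $\beta$. Hence $t(\gamma)$ and $r$ lie in $K(3N)$, and
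\begin{equation}\label{CM}
\sigma_h\,t(\gamma)=t(h\gamma),\qquad \sigma_h\,r=\xi(h)\,r.
\end{equation}

For $w\notin\varpi\OO_K$, let $\EE(w)$ be the value at $s=1$ of the continuation of $\sum_{l\in\varpi\OO_K}\ov{(w+l)}\,|w+l|^{-2s}$. This function is odd and periodic, and it differs from the Weierstrass function $\zeta(w)$ by a real-linear function \cite[Proposition 1.5]{GS}. The duplication and addition formulas for $\zeta$ therefore give
\begin{equation}\label{add}
-3\EE(q)=\EE(2q)-2\EE(q)=\frac{\wp''(q)}{2\wp'(q)}=\theta,\qquad
\EE(q+w)+\EE(q-w)-2\EE(q)=\frac{\theta}{1+\wp(w)}.
\end{equation}

\section{Computing $L(1,\ov\chi)$}\label{L}

For an even function $f:\OO_K/N\to\CC$, define
\[
\Phi(f)=\frac\theta\varpi\sum_{\beta\equiv1\,(3)}f(\beta)\frac{\ov\beta}{|\beta|^{2s}}\bigg|_{s=1}.
\]
The number we need to understand is
\begin{equation}\label{defX}
X=\theta\,\frac{L(1,\ov\chi)}{\Omega}=2r\,\Phi(\xi),\qquad\text{for which}\quad c_ES_{D\alpha}=\frac{|X|^2}3
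\end{equation}
by \eqref{defS} and \eqref{deuring}. The next lemma, like the first formula in \eqref{CM}, holds for any modulus $N\equiv1\ (3)$.

\begin{Lem}\label{finite}
$\displaystyle\Phi(f)=\frac1N\sum_{\gamma\bmod N}f(3\gamma)\left(\frac13-\frac{t(\gamma)}2\right).$
\end{Lem}

{\bf Proof:} Write $\beta=N+3\gamma$ and group the terms by $\gamma$ modulo $N$. This gives
\[
\Phi(f)=\frac\theta{3N}\sum_{\gamma\bmod N}f(3\gamma)\,\EE\Big(q+\frac{\gamma\varpi}N\Big).
\]
As $f$ is even, we may average $\EE$ over $\pm\gamma$. By \eqref{add} the average is $-\theta/3+\theta t(\gamma)/2$. \qed

\bigskip
The values of $\xi$ sum to zero, so we obtain:

\begin{cor}\label{formX}
$\displaystyle X=-\xi(3)\,\frac{rT}N$, where $\displaystyle T=\sum_{\gamma\in G}\xi(\gamma)t(\gamma)$.
\end{cor}

\section{Galois conjugates and integrality}\label{Galois}

By \eqref{CM}, the terms of $rT$ are the conjugates of $r\,t(1)$. Therefore
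\begin{equation}\label{trace}
X=-\frac{\xi(3)}N\Tr_{K(3N)/K}\big(r\,t(1)\big)\in K.
\end{equation}
Let $v$ be a finite valuation of $\ov K$, scaled so that $v(K^\times)=\ZZ$. To prove that $X$ is integral at $v$, it now suffices to prove $v(X)>-1$.

\begin{Lem}\label{val}
Let $\gamma,\gamma'\in G$.
\begin{enumerate}[(i)]
\item If $v\nmid3$, then $v(t(\gamma))\ge0$.
\item If $v\mid2$ and $2\gamma\equiv2\gamma'\ (N)$, then $v(t(\gamma)\pm t(\gamma'))>0$.
\item If $v\mid3$, then $v(t(\gamma))>-1$.
\end{enumerate}
\end{Lem}

{\bf Proof:} Let $P\in A[N]$ be the point with argument $\gamma\varpi/N$. It is nonzero and has order prime to $3$.

(i) The curve $A$ has good reduction at $v$. On the reduced curve, the poles of $1/(1+x)$ are the reductions of $\pm Q$, which have order $3$. So $P$ does not reduce to a pole. Hence $t(\gamma)$ is integral, and its residue depends only on the reduction of $P$.

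(ii) Points of order $2$ have $x^3=-1/4$, so they reduce to the origin. Thus $t(\gamma)$ and $t(\gamma')$ have the same residue, and the residue field has characteristic $2$.

(iii) Here $v(\theta)=1$ and $v(3)=2$. Nonzero points of order prime to $3$ have integral coordinates at $v$ \cite[VII.3.4]{S1}, and $\theta P$ is again such a point. So \eqref{isog} gives $x(P)^3\equiv-1\ (3)$, and $x(P)$ is a unit. The same argument shows that $x(\theta P)$ is a unit, and \eqref{isog} now gives $v(x(P)^3+1)=2$. If $v(x(P)+1)\ge1$, all three factors $x(P)+\omega^j$ of $x(P)^3+1$ have valuation at least $1$, a contradiction. \qed

\begin{Prop}\label{integral}
$X\in\OO_K$. If $\alpha\equiv1\ (4)$, then $X\in2\OO_K$.
\end{Prop}

{\bf Proof:} By Corollary \ref{formX}, $v(X)=v(r/N)+v(T)$.

If $v\nmid6$, then $v(T)\ge0$. Also $v(r/N)>-1$, because an odd prime factor of $N$ occurs in $N$ only once and divides $r^6$. If $v\mid3$, then $v(r/N)=0$ and $v(T)>-1$.

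Let $v\mid2$. The terms of $T$ at $\gamma$ and $-\gamma$ are equal, so $v(T)\ge1$. If $\alpha\equiv1\ (4)$, then $N$ is odd and $v(X)\ge1$. Otherwise $v(N)=2$, and we put $\delta=1+N/2$. Then $\delta^2=1$ in $G$, and $\delta\ne-1$ since $\delta\equiv1\ (\alpha)$. So $\{\pm1,\pm\delta\}$ is a subgroup of order $4$. The coset of $\gamma$ contributes
\[
2\xi(\gamma)\big(t(\gamma)\pm t(\delta\gamma)\big)
\]
to $T$. By Lemma \ref{val}(ii) we get $v(T)>1$, so $v(X)>-1$. \qed

\section{Value as a square}\label{square}

We write $x\sim y$ when $x=\omega^jy$ for some $j$. The root number $W$ is needed only up to this relation, so all values of cubic characters can be ignored.

\subsection{The complex conjugate of $X$}

\begin{Lem}\label{gauss}
We have $g(\eps,n_\eps)=|n_\eps|$ and $g(\ov\lambda,D_0)=D_0$. The quotient $w_\nu=g(\nu,n_\nu)/\ov{n_\nu}$ equals $1$ if $D\equiv\pm1\ (9)$, and $-1$ otherwise.
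\end{Lem}

{\bf Proof:} These evaluations are classical. The first says that $L(s,\eps)=\zeta_{K(\sqrt\alpha)}(s)/\zeta_K(s)$ has root number $1$, which holds because both zeta functions do.

For the second, \eqref{crt} reduces us to the case where $D_0=p$ is prime, since the cubic symbols are trivial on rational integers. Then $g=\sum_{j,k\bmod p}\ov\lambda(j+k\omega)e^{2\pi ik/p}$. The character $\ov\lambda$ is constant on each of the $p+1$ punctured $\mathbb F_p$-lines in $\OO_K/p$, and these $p+1$ values sum to $0$. The line $k=0$ has value $1$ and contributes $p-1$. Every other line contributes minus its value. Hence $g=(p-1)+1=p$.

Finally, use \eqref{nu}. If $n_\nu=3$, the six terms add up to $(\nu(\omega)-\nu(\omega^2))\,\theta$, which is $3$ for $\nu(u)=\ov u$ and $-3$ for $\nu(u)=u$. If $n_\nu=\theta$, the two terms add up to $\omega-\omega^2=-\ov\theta$. \qed

\begin{Prop}\label{conj}
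$\ov X\sim(-1)^{b+1}X$.
\end{Prop}

{\bf Proof:} The number $\theta/\varpi$ is real, and $\ov r/r=\ov\alpha/|\alpha|$. So \eqref{FE} and \eqref{defX} give $\ov X=W\frac{\ov\alpha}{|\alpha|}X$. By \eqref{crt} and Lemma \ref{gauss},
\[
W\frac{\ov\alpha}{|\alpha|}\sim w_\nu\,\nu(D_0n_\eps)\,\eps(n_\nu D_0).
\]
Since $\nu$ is odd, $\nu(\beta)\sim\pm1$ according as $\beta\equiv\pm1\ (\theta)$. Thus $\nu(n_\eps)\sim\eta$. Likewise $\nu(p)\sim1$ for a split prime $p$ and $\nu(p)\sim-1$ for an inert one, so $\nu(D_0)\sim\prod_{\pp|D}(-1)$. Therefore
\[
W\frac{\ov\alpha}{|\alpha|}\sim\big(w_\nu\,\eta\,\eps(n_\nu)\big)\prod_{\pp|D}\big(-\eps(\pp)\big).
\]
Compare this with Lemma \ref{tam}. A factor $-\eps(\pp)$ equals $-1$ exactly when $c_\pp=3$. The first factor equals $\eta,\,-1,\,-\eta$ for $D\equiv\pm1,\,\pm2,\,\pm4\ (9)$, so it equals $+1$ exactly when $c_\theta=3$. No other Tamagawa number is divisible by $3$. The product is thus $(-1)^{b+1}$. \qed

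\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

Write $\ov X=(-1)^{b+1}\omega^jX$ and put $Z=\omega^{2j}X$. Then $\ov Z=(-1)^{b+1}Z$. By Proposition \ref{integral}, $Z$ lies in $\OO_K$, and in $2\OO_K$ if $\alpha\equiv1\ (4)$. So $Z\in\ZZ$ for odd $b$ and $Z\in\theta\ZZ$ for even $b$. From \eqref{defX},
\[
4^a3^b\,S_{D\alpha}=\frac{|Z|^2}3=\frac{(-1)^{b+1}Z^2}3.
\]
Together with \eqref{trace}, this proves Theorem \ref{thmB}.

It follows that $2^{2a}3^{2\lceil b/2\rceil}S_{D\alpha}$ is the square of the integer $Z$ or $Z/\theta$, and the bounds at $2$ and $3$ can be read from $c_ES_{D\alpha}=|Z|^2/3$. This proves Theorem \ref{thmA}. \qed

\section{The trace of theta functions}\label{theta}

We need one more classical fact, Hecke's Fourier expansion of the Eisenstein series of weight one \cite{H}. Let $\kappa_0=\left(\frac{-3}{\cdot}\right)$ and $\kappa_1=\left(\frac{m^*}{\cdot}\right)$, so that $\kappa=\kappa_0\kappa_1$. With the sums defined by analytic continuation as for $\EE$,
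\begin{equation}\label{eis}
\sum_{c,d\in\ZZ}\frac{\kappa(d)}{3m^*cz+d}=\frac{2\pi}{\sqrt{3m^*}}\,\Theta_M(z),\qquad
\sum_{c,d\in\ZZ}\frac{\kappa_0(d)}{3cz+d}=\frac{2\pi}{3\sqrt3}\,\Theta_K(z).
\end{equation}
In each sum, the terms with $d\equiv1\ (3)$ give half of the total.

\bigskip
{\bf Proof of Theorem \ref{thmC}:} Let $Y$ be the complex conjugate of the number under the trace, and put $\tau=-\ov{\tau_0}$. Then
\[
Y=\frac{\Theta_M(D^*\tau/m^*)}{\Theta_K(\tau/m)}\,\ov r,\qquad \OO_K=\ZZ+\ZZ\tau,\qquad(\alpha)=\ZZ m+\ZZ\tau.
\]
The field $H=H_{3D^*}$ is stable under conjugation, and $\ov X\in\mu_6Z$. So it suffices to show that $Y\in H$ and $2^e\Tr_{H/K}Y\in\mu_6X$.

Define an even function $f$ on $\OO_K/N$ by $f(\beta)=\kappa_1(d)$ if $\beta\equiv d\ (N)$ for some $d\in\ZZ$, and $f(\beta)=0$ otherwise. This makes sense because $d$ is determined modulo $mD^*$, a multiple of $m^*$.

Let $c\in\ZZ$ and $d\equiv1\ (3)$. The numbers $\beta=3D^*c\tau+d$ are exactly the elements $\equiv1\ (3)$ of $\ZZ+N\OO_K$, and $f(\beta)=\kappa_1(d)$. The numbers $3c\tau+dm$ are exactly the elements $\equiv1\ (3)$ of $(\alpha)$. Let $\alpha_1\equiv1\ (3)$ generate $(\alpha)$. Lemma \ref{finite} with modulus $1$ gives $\Phi(1)=1/3$, so \eqref{eis} becomes
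\[
\Theta_M(D^*\tau/m^*)=\frac{|\varpi|}\pi\sqrt{m^*}\,\Phi(f),\qquad \Theta_K(\tau/m)=\frac{|\varpi|}\pi\,\ov{\alpha_1}.
\]
Since $2^e\sqrt{m^*}=2\sqrt m$ and $\sqrt m\,\ov r=\ov\alpha r$, the number $2^eY$ equals $2r\Phi(f)$ up to $\mu_6$.

As $\OO_K/\alpha=\ZZ/m$, the field $H$ is the fixed field of the subgroup $G_0\subset G$ of classes of rational integers. On $G_0$ we have $\xi=\kappa_1$, because $\lambda(d)=1$ and $\eps(d)=\left(\frac{\Nm\alpha}d\right)$ for odd $d>0$ prime to $N$. By Lemma \ref{finite} and \eqref{CM},
\[
\sigma_h\big(r\Phi(f)\big)=r\Phi(f_h),\qquad f_h(\beta)=\xi(h)f(h^{-1}\beta).
\]
For $h\in G_0$ we have $f_h=f$. Hence $r\Phi(f)\in H$, and its trace is $r\Phi(F)$ with $F=\sum_{h\in G/G_0}f_h$.

Now $F(1)=1$ and $F(h\beta)=\xi(h)F(\beta)$ for $h\in G$. If $\beta\notin G$, then primitivity of $\xi$ provides $h\in G$ with $h\beta=\beta$ and $\xi(h)\ne1$, so $F(\beta)=0$. Thus $F=\xi$, and the trace of $2r\Phi(f)$ is $X$. \qed

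\begin{rmk}\label{radical}
Suppose $D^*$ and $N$ are formed from $D$ instead of $D_0$. Only the last paragraph of the proof changes. If $p^2\mid D$, then $p$ times a unit of $\OO_K/p^2$ lies on $p$ of the lines $h\cdot\ZZ/p^2$, and the cubic character takes the same value on all these $h$. One finds $F(\beta)=\sum j\,\eps(j)\,\xi(\beta/j)$, summed over $j\geq 1$ with $j^2\mid D$ and $j\mid\beta$. So the trace acquires the factor $\prod_{p^2|D}(1+\kappa(p))$.
\end{rmk}

\begin{rmk}
The same argument gives Rosu's intermediate formula \cite[Theorem 1.6]{R2} for square-free $m$, again with $D_0$ in the level. Use the point $D'\omega$, where $D'=mD^*/m^*$, and the modulus $\pm mD^*$ in place of $N$. Then $F$ is the restriction of $\xi$ to the elements prime to $\ov\alpha$, so
\[
2^e\Tr_{H_{3mD^*}/K}\left(\frac{\Theta_M(D'\omega)}{\Theta_K(\omega)}\,\ov r\right)=\ov\alpha X\prod_{\pp|\ov\alpha}\Big(1-\frac{\ov\chi(\pp)}{\Nm\pp}\Big).
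\]
\end{rmk}

\section{Appendix}

\subsection{Tamagawa numbers}

The values below also appear in \cite{R2}. We include their derivation.

\begin{Lem}\label{tam}
\begin{enumerate}[(i)]
\item For $\pp\mid\alpha$, $c_\pp\in\{1,4\}$.
\item For $\pp\mid D$, $c_\pp=3$ if $\eps(\pp)=1$, and $c_\pp=1$ otherwise.
\item $c_2=1$.
\item $c_\theta=4$ if $D\equiv\pm2\ (9)$. We have $c_\theta=3$ if $D\equiv\pm1\ (9)$ and $\eta=1$, or if $D\equiv\pm4\ (9)$ and $\eta=-1$. Otherwise $c_\theta=1$.
\end{enumerate}
\end{Lem}

{\bf Proof:} We apply Tate's algorithm \cite[IV.9]{S2} to $y^2=x^3+k$, where $k=16D^2\alpha^3$.

(i) Here $v(k)=3$ and the type is $\mathrm I_0^*$. So $c_\pp-1$ is the number of cube roots of a unit in the residue field. This is $0$ or $3$, as the field contains $\omega$.

(ii) Here $v(k)=2$ or $4$ and the type is $\mathrm{IV}$ or $\mathrm{IV}^*$. So $c_\pp=3$ if $k/D^2$ is a square modulo $\pp$, and $c_\pp=1$ otherwise.

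(iii) Replacing $y$ by $y+4$ gives $y^2+8y=x^3+16(D^2\alpha^3-1)$, and $D^2\alpha^3\equiv\alpha\ (4)$. If $\alpha\equiv1\ (4)$, rescaling gives a model with good reduction. Otherwise $v(a_3)=3$ and $v(a_6)=5$, and the type is $\mathrm{II}^*$.

(iv) From $(1+\theta z)^3=1+3\theta(z-z^3)-9z^2$ we get $\alpha^3\equiv\eta\ (9)$. Replacing $x$ by $x-\eta$ gives
\[
y^2=x^3-3\eta x^2+3x+a_6,\qquad a_6=k-\eta\equiv-3\eta,\ 0,\ 3\eta\ (9)\quad\text{for }D\equiv\pm1,\ \pm2,\ \pm4\ (9).
\]
In the first and third cases the type is $\mathrm{IV}$, and $c_\theta$ is $3$ or $1$ according as $a_6/\theta^2\equiv1$ or $-1\ (\theta)$. In the second case the type is $\mathrm I_0^*$ with auxiliary cubic $z^3-z$, so $c_\theta=4$. \qed

\subsection{Proof of Proposition \ref{counter}}

Let $D=1$ and $\alpha=3+4\omega$, and fix $v\mid2$. Then $N=4\alpha_1$ with $\alpha_1=1-3\omega$. By \eqref{defX}, we must show that $v(2\Phi(\xi))=0$. In the manner of Zhao's method (see \cite{K}), we compare $\xi$ with a simpler character. Let $\eps_0$ be the character of $K(i)/K$, of conductor $4$, and let $\xi_0$ be the character it induces modulo $N$.

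The product $\xi\xi_0$ belongs to $K(\sqrt{-\alpha})$, and it has conductor $\alpha$ because $-\alpha\equiv1\ (4)$. Hence $\xi(\delta)=\xi_0(\delta)$ for $\delta=1+N/2$. Each coset of $\{\pm1,\pm\delta\}$ therefore contributes $0$ or $\pm4(t(\gamma)\pm t(\delta\gamma))$ to $\sum_\gamma(\xi+\xi_0)(3\gamma)\,t(\gamma)$. Lemmas \ref{finite} and \ref{val}(ii) give
\[
v\big(2\Phi(\xi)+2\Phi(\xi_0)\big)>0.
\]

Next, $\Phi(\xi_0)=(1-\eps_0(\alpha_1)/\alpha_1)\,\Phi(\eps_0)$. The Euler factor is a unit at $v$, since $\alpha_1\not\equiv1\ (2)$.

Finally we compute $\Phi(\eps_0)$ by Lemma \ref{finite} with modulus $4$. The group $(\OO_K/4)^\times$ is the union of $\mu_6$ and $\theta\mu_6$, on which $\eps_0$ equals $1$ and $-1$. The sum of $t$ over either coset is $6/(1+x^3)$, where $x$ is the coordinate of a corresponding point of order $4$ on $A$. These coordinates are the roots of $x^6+5x^3-\frac12$, so the two sums are $2\pm2\sqrt3$. Hence $2\Phi(\eps_0)=\pm\sqrt3$.

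So $2\Phi(\xi_0)$ is a unit at $v$, and therefore so is $2\Phi(\xi)$. \qed

\end{document}
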